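# Sharp Asymptotics of the Dirac Energy for Systems and Degenerate Symbols

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Weyl asymptotics with the sharp remainder for the Dirac energy $\iint\omega(x,y)|e(x,y)|^2dx\,dy$ and for its analogues with any number of spectral kernels. For elliptic differential systems only microhyperbolicity is needed: its direction, the eigenvalue crossings and the order $\kappa\in(0,d)$ of the singularity of $\omega$ are arbitrary. For scalar operators we replace non-degeneracy by a volume condition and show that such a condition is necessary.

## 0 Introduction

The Dirac correction to the ground state energy of a heavy atom is the Coulomb integral of the squared kernel of a spectral projector [IS]. Ivrii [Ivr2] posed the problem of sharp asymptotics for this integral and for the following generalization.

Let $A=a_h^w(x,hD)$ act in $L^2(\mathbb R^d;\mathbb C^N)$. We assume that its symbol is Hermitian and that, for some order function $\mathfrak m\ge\langle\xi\rangle^{\epsilon_0}$,
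$$a_h=a+ha_1+O(h^2)\ \text{ in }S(\mathfrak m),\qquad a+C\ge\epsilon_0\mathfrak m .\tag{0.1}$$
Let $\theta=\mathbf 1_{(-\infty,0)}$ and let $e(x,y)$ be the kernel of $E=\theta(A)$. For $m\ge2$ and matrix functions $\psi_j\in C_0^\infty$ put
$$I_m=\int\Omega(\mathbf x;\mathbf z)\operatorname{tr}\prod_{j=1}^m\psi_j(x^j)e(x^j,x^{j+1})\,d\mathbf x,\qquad z^j=x^j-x^{j+1},\quad x^{m+1}=x^1 .\tag{0.2}$$
As in [Ivr2], $\Omega$ is homogeneous of degree $-(m-1)\kappa$ in $\mathbf z$, where $0<\kappa<d$, and
$$|\partial_{\mathbf x}^{\alpha'}\partial_{\mathbf z}^{\alpha}\Omega|\le C_{\alpha\alpha'}\prod_j|z^j|^{-\kappa-|\alpha^j|}\qquad\text{for }|\mathbf z|=1,\ \textstyle\sum_j z^j=0 .\tag{0.3}$$
Matrix weights reduce to scalar ones entry by entry. On $\{\sum z^j=0\}$ write $\Omega(x,\dots,x;\mathbf z)=\int w(x;\mathbf k)e^{i\sum k_j\cdot z^j}d\mathbf k$, with $\mathbf k=(k_1,\dots,k_{m-1})$ and $k_m=0$. Freezing the coefficients in (0.2) gives the *Weyl expression*
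$$\mathcal I_m=(2\pi h)^{-d}h^{-(m-1)\kappa}\iiint w(x;\mathbf k)\operatorname{tr}\prod_j\psi_j(x)\theta\bigl(a(x,\xi-k_j)\bigr)\,dx\,d\xi\,d\mathbf k .\tag{0.4}$$

Our hypotheses concern points $X=(x,\xi)$ with $x\in K$, a closed ball containing the supports of all $\psi_j$ in its interior. The first one holds automatically for differential operators:

**(F)** $\sum_{|\alpha|\le n}|\partial_\xi^\alpha\det a|\ge\epsilon_0$ for some $n\ge1$.

We also assume one of the following.

**(M)** The symbol is *microhyperbolic*: at each $X$ there is $\ell\in\mathbb R^{2d}$ such that the form $\ell\cdot\nabla a(X)$ is positive definite on $\operatorname{Ker}a(X)$. In this case we set $\beta=1$.

**(S$_\beta$)** The symbol $a$ is a scalar multiple of the identity, $0<\beta\le1$, and $\operatorname{mes}\{X: x\in K,\ |a|\le t\}\le Ct^\beta$ for $t\le1$.

Our main result (Theorem 2.3) is that, for all $m\ge2$ and $0<\kappa<d$,
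$$I_m=\mathcal I_m+O\bigl(h^{\beta-d-(m-1)\kappa}\bigr).\tag{0.5}$$

The closest earlier results are those of [Ivr2], and they concern $m=2$. For $m\ge3$ that paper bounds $I_m$ and leaves the asymptotics open. For systems it requires $\ell$ to be a $\xi$-direction, and obtains the sharp remainder if $\kappa>1$ or if the crossings satisfy a measure condition (Proposition 2.3 and Theorem 2.20 there). We remove all these restrictions.

For scalar operators, Theorem 2.19 of [Ivr2] asserts (0.5) with $\beta=1$ under (F) alone. That statement needs a correction: Example 2.6 contradicts it for every $d$ and $\kappa$. Proposition 2.5 shows that (S$_\beta$) is the right hypothesis over the classically allowed region.

Strong magnetic fields are studied in [Ivr3], and the free gas in a box in [CF]. For a single scalar projector, volume-type remainders are known from Ivrii's rescaling method [Ivr1] and from Zielinski's work [Zie].

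Section 1 contains the estimates. The main one, Theorem 1.4, gives the trace of a product of spectral projectors with a loss $h^{-\delta}$ and without any transversality assumption. It combines polynomial approximation in the manner of Yomdin [YC] with second microlocalization at hypersurfaces (cf. [SZ]). In Section 2 we remove the loss and discuss sharpness.

**Remark 0.1.** (i) Let $g$ be smooth and nondecreasing, with $g(t)=t$ for $t\le1$ and $g$ constant for large $t$. Replacing $A$ by $g(A)$ changes neither $E$ nor (F), (M), (S$_\beta$). By the functional calculus [DS, Ch. 8] we may therefore assume that $a_h$ is a constant plus a symbol in $S(\langle\xi\rangle^{-\infty})$.

(ii) Let $\sigma(X)=\operatorname{dist}(0,\operatorname{Spec}a(X))$. For small $t$,
$$\operatorname{mes}\{X:x\in K,\ \sigma\le t\}\le Ct^\beta,\qquad \sup_{x\in K}\operatorname{mes}\{\xi:\sigma(x,\xi)\le t\}\le Ct^{1/n},\tag{0.6}$$
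and under (M) also
$$\max_{|X'-X|\le t}\sigma(X')\ge\epsilon_0t .\tag{0.7}$$
The second bound in (0.6) is the usual sublevel estimate for $\det a$. Under (M), the ordered eigenvalues close to $0$ have derivative at least $\epsilon>0$ almost everywhere along short segments of direction $\ell$. This gives the first bound and (0.7).

## 1 Estimates

We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms. *Negligible* means $O(h^\infty)$. A *bump* on a ball of radius $R$ is a scalar function supported in it with $|\partial^\alpha\chi|\le C_\alpha R^{-|\alpha|}$. We use the standard calculus [DS, Zw] freely.

### 1.1 Semialgebraic sets

Call a semialgebraic set *tame* if its complexity is bounded independently of $h$ and of the scales involved. We use the following standard facts [BCR].

- Sets defined from tame sets by a fixed first-order formula are tame, and tame sets have boundedly many components.
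- Boundaries have positive codimension. A set of positive codimension is a $C^l$ hypersurface outside a subset of ambient codimension at least two.
- Projections admit tame sections, and tame functions of one variable are $C^1$ and monotone on boundedly many pieces.

The first lemma is a version of Vitushkin's entropy bound (see [YC]).

**Lemma 1.1.** *A bounded tame set $S$ is covered by $C\sum_Ir^{-|I|}\operatorname{mes}_{|I|}(\pi_IS)$ balls of radius $r$. Here $\pi_I$ runs over the coordinate projections, and the term with $I=\emptyset$ is $1$.*

*Proof.* Take a grid of mesh $r$. In each closed cube meeting $S$ choose a face $F$ of least dimension that meets $S$. The relative boundary of $F$ misses $S$, so the relative interior of $F$ contains a component of $S\cap\operatorname{aff}F$. Each grid plane carries $O(1)$ components. Averaged over translations of the grid, the number of grid planes $\{\pi_I=\mathrm{const}\}$ meeting $S$ is $r^{-|I|}\operatorname{mes}(\pi_IS)$. ∎

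Write $X=(\xi_1,Y)$, where $Y=(x_1,Y')$.

**Lemma 1.2.** *Let $Z\subset\mathbb R^{2d}$ be a closed tame set of dimension less than $2d$. Let $B$ be a ball of radius $R$, let $h\le r\le R\le1$, and fix $l\ge2$. There are a constant $\epsilon_1\in(0,1/4)$ and a set $S_r$, covered by $C|\log h|(R/r)^{2d-2}$ balls of radius $r$, with the following property.*

*Let $X_0\in B$ and $\operatorname{dist}(X_0,S_r)\ge r$. Take $X_0$ as the origin and $\epsilon_1r$ as the unit of length. After a symplectic rotation, $Z\cap B(0,4)$ lies in $J\le C$ graphs $\xi_1=\lambda_\nu(Y)$ over $\{|Y|\le4\}$, and*
$$\|\lambda_\nu\|_{C^l}\le C,\qquad|\nabla(\lambda_\nu-\lambda_{\nu'})|\le h+|\lambda_\nu-\lambda_{\nu'}| .\tag{1.1}$$

*Proof.* Let $J_0$ bound the number of components of the intersection of $Z$ with a line. By compactness there are a small $c_0>0$ and a finite set $\mathcal E$ of unit vectors, containing the coordinate vectors, such that any $2dJ_0$ unit vectors $\mathbf n_i$ satisfy $\min_i|e\cdot\mathbf n_i|\ge3c_0$ for some $e\in\mathcal E$.

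Call a point *$e$-regular* if near it $Z$ is a $C^l$ hypersurface, and the unit normal at the point satisfies $|e\cdot\mathbf n|\ge c_0$. There $Z$ is locally the graph of a function $\lambda$ on $e^\perp$. Let $S_r$ consist of the following points of $Z\cap3B$, with $e$ running over $\mathcal E$:

(a) points near which $Z$ is not a $C^l$ hypersurface;

(b) $e$-regular points where $|\partial^\alpha\lambda|>r^{1-|\alpha|}$ for some $2\le|\alpha|\le l$;

(c) $e$-regular points whose line in direction $e$ contains another $e$-regular point of $Z\cap 3B$, with graph function $\lambda'$, such that $g=\lambda-\lambda'$ satisfies $|\nabla g|>h+|g|/r$.

The set $S_r$ is tame, and (a) has dimension at most $2d-2$.

In (b) take $\alpha$ of least order and write $\partial^\alpha\lambda=\partial_iu$. Then $|u|\le Cr^{2-|\alpha|}$ and $|\partial_iu|>r^{1-|\alpha|}$. Over a line parallel to the $i$-th axis of $e^\perp$, such points form $O(1)$ arcs. On each arc $u$ is monotone, so the arc has length $O(r)$. In (c) the same argument with $u=\log(1+|g|/(hr))$ gives length $O(r|\log h|)$. By Fubini's theorem, $S_r$ has $(2d-1)$-dimensional measure $O(r|\log h|R^{2d-2})$. Lemma 1.1 now gives the covering.

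In $B(X_0,r)$ the set $Z$ is a closed hypersurface of curvature $O(1/r)$. Hence, for small $\epsilon_1$ and any unit vector $e$, each point of $Z\cap B(X_0,4\epsilon_1r)$ with $|e\cdot\mathbf n|\ge2c_0$ lies on a graph in $Z$ over the whole disc of radius $4\epsilon_1r$ about $X_0$ in $X_0+e^\perp$. Along this graph $\mathbf n$ varies by less than $c_0$. Distinct graphs are disjoint, so there are at most $J_0$ of them.

The coordinate directions thus cover this part of $Z$ by at most $2dJ_0$ graphs. Choose $e\in\mathcal E$ adapted to one normal from each. This single direction serves all the points, and (1.1) holds because (b) and (c) are excluded. ∎

### 1.2 Calculus in a thin box

In this subsection and the next, $\delta>0$ is small and $H=h^{-\delta^2}$. We write $u\lesssim v$ for $u\le C_\delta H^Cv$, where the *exponent* $C$ is independent of $\delta$.

We quantize with a parameter $\hbar$, where $h\le\hbar\le h^\delta\rho$ and $\rho\le1$. Consider a box in a fixed bounded set,
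$$\mathcal B=\{|\xi_1-\bar\xi_1|\le\epsilon_2\rho,\ |Y-\bar Y|\le\epsilon_2\}.$$
Write $p\in M\mathcal S$ if $|(\rho\partial_{\xi_1},\partial_Y)^\alpha p|\le C_\alpha MH^{C(1+|\alpha|)}$. This is a standard class with effective Planck constant $H^{2C}\hbar/\rho\le h^{\delta/2}$.

Let $c\in\mathcal S$ be supported in $\mathcal B$. If $p\in M\mathcal S$ on $\frac32\mathcal B$ with $M\ge h$, and $p\in h^{-C}\langle X\rangle^2\mathcal S$ everywhere, then
$$\|c^w\|_1\lesssim\rho\hbar^{-d},\qquad\|p^wc^w-(pc)^w\|_1\lesssim M\hbar^{1-d}.\tag{1.2}$$

**Lemma 1.3.** *Let $p=p_0+L\tilde p$ be Hermitian, where $p_0$ is a bounded constant matrix, $L\le C$, and $\tilde p$ is bounded in $S(\langle X\rangle^2)$. Let $P$ be self-adjoint with $\|P-p^w\|\le C\hbar L$, and let $h\le s\le C$. Assume that the singular values $\sigma^{(1)}\le\dots\le\sigma^{(N)}$ of $p$ satisfy*
$$\sup_{2\mathcal B}(s+\sigma^{(i)})\lesssim M_i:=\inf_{2\mathcal B}(s+\sigma^{(i)}),$$
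*and that either $p$ is scalar or $\rho L\lesssim s$. Then, for $\phi$ in a bounded subset of $C_0^\infty(\mathbb R)$, we have $\phi(p/s)\in\mathcal S$ on $2\mathcal B$ and*
$$\|\phi(P/s)c^w-(\phi(p/s)c)^w\|_1\lesssim\hbar^{1-d}(1+\rho L/s)=:\mathcal R .\tag{1.3}$$

*Proof.* We use the Helffer–Sjöstrand formula, so let $|z|\le Cs$. We omit powers of $s/|\operatorname{Im}z|$, which the almost analytic extension absorbs.

On $2\mathcal B$ we have $\prod M_i\lesssim|\det(p-z)|\lesssim\prod M_i$ and $\|\operatorname{adj}(p-z)\|\lesssim\prod_{i\ge2}M_i$. Once the box is stretched to unit size, these functions are bounded in $C^\infty$. Interpolation gives $\|F\|_{C^l}\le C_l\|F\|_\infty^{1-\delta^2/N}$ for such functions. Since $M_i\ge h$, their derivatives obey the same upper bounds up to a factor $H$. Therefore
$$G=(p-z)^{-1}\in M_1^{-1}\mathcal S\quad\text{on }2\mathcal B,$$
which proves the first assertion. For (1.3) it suffices to find $Q$ with
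$$\|(P-z)Q-c^w\|_1\lesssim\mathcal R,\qquad\|Q-(Gc)^w\|_1\lesssim\mathcal R/s .\tag{1.4}$$

If $p$ is scalar, then $p-z\in M_1\mathcal S$ on $2\mathcal B$, and $Q=(Gc)^w$ works by (1.2).

Otherwise put $\bar p=p(\bar\xi_1,Y)$. Then $p-\bar p\in\rho L\mathcal S\subset s\mathcal S$ on $2\mathcal B$. Define
$$G_0=\chi_1(\bar p-z)^{-1},\qquad c'=(\bar p-z)Gc=c-(p-\bar p)Gc\in\mathcal S .$$
Here $\chi_1$ is a compactly supported cut-off of unit scale in all variables, equal to $1$ on $\frac32\mathcal B$ and supported in $\{|Y-\bar Y|<2\epsilon_2\}$.

Differentiating $G_0$ in $\xi_1$ costs no factor $\rho^{-1}$, and the constant $p_0-z$ composes exactly. Hence
$$\|(P-z)G_0^w-((p-z)G_0)^w\|\lesssim\hbar L/s .$$
Moreover $(p-z)G_0=1+(p-\bar p)G_0\in\mathcal S$ on $\frac32\mathcal B$, and $G_0c'=Gc$. By (1.2), $Q=G_0^w(c')^w$ satisfies (1.4). ∎

### 1.3 Products of spectral projectors

**Theorem 1.4.** *For $1\le j\le m$ let $a_j=a_j^*$ and $b_j$ be bounded in $S(1)$, and let $A_j$ be self-adjoint with $\|A_j-a_j^w\|\le Ch$. Let $|f_j|\le C$ and $|\tau^lf_j^{(l)}(\tau)|\le C_l$ for $\tau\ne0$. Let $\chi$ be a bump on a ball $B$ of radius $R\in[h^{1/4},1]$. Assume that each $a_j$ is scalar or satisfies (0.7) on $2B$. Then for every $\delta>0$*
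$$\Bigl|(2\pi h)^d\operatorname{Tr}\Bigl(\prod_jb_j^wf_j(A_j)\Bigr)\chi^w-\int\chi\operatorname{tr}\prod_jb_jf_j(a_j)\,dX\Bigr|\le C_\delta h^{-\delta}\int_{2B}\Bigl(\frac h{R^2}+\sum_j\frac h{h+\sigma_j}\Bigr)dX,\tag{1.5}$$
*where $\sigma_j=\operatorname{dist}(0,\operatorname{Spec}a_j)$.*

*Proof.* It suffices to obtain the loss $h^{-3\delta}$ for small $\delta$.

*Step 1: the hypersurface.* Splitting $\chi$, we may assume $h^{1/3}\le R\le H^{-1}$. On $2B$ each $a_j$ differs by at most $h$ from a Taylor polynomial $\tilde a_j$ of bounded degree. Let $Z$ be the union of the boundaries of the sets $\{\sigma^{(i)}(\tilde a_j)\le hH^k\}$, for integers $0\le k\le2\delta^{-2}$. It is tame, and
$$h+\sigma^{(i)}(a_j)\text{ varies by a factor at most }CH\text{ on connected subsets of }2B\setminus Z.\tag{1.6}$$

*Step 2: isotropic partition.* Apply Lemma 1.2 for $r=R,R/2,\dots,r_0\asymp h^{1/2-\delta}$. Only finitely many derivatives of $\lambda_\nu$ are used below, and we choose $l=l(\delta)$ accordingly. Let $\varphi_r$ be a cut-off of scale $r$, equal to $1$ on the $r$-neighbourhood of $S_r$ and supported in the $2r$-neighbourhood. Write
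$$\chi=\sum_r\chi(1-\varphi_r)\prod_{r'>r}\varphi_{r'}+\chi\prod_r\varphi_r .$$

The last term is a sum of $\lesssim(R/r_0)^{2d-2}$ bumps of radius $r_0$. It contributes $\lesssim h^{1-2\delta}R^{2d-2}$ to each term on the left of (1.5).

The $r$-th term is a sum of $\lesssim(R/r)^{2d-2}$ bumps of radius $\epsilon_1r$, with centres $X_0$ as in Lemma 1.2. Fix one of them, call it $\chi$, rename $\epsilon_1r$ as $r$, and pass to the coordinates of that lemma. The Planck constant becomes $\hbar=h/r^2$. Since $(R/r)^{2d-2}h^d\hbar^{1-d}=hR^{2d-2}$, it remains to compute the trace with an error
$$\lesssim h^{-\delta}\hbar^{1-d}+\hbar^{-d}\sum_j\int_{B(0,3)}\frac h{h+\sigma_j}\,dX .\tag{1.7}$$

*Step 3: straightening the graphs.* If there are no graphs, add $\lambda_1=0$. Cut $\lambda_\nu$ off outside $\{|Y|\le3\}$, and let $\mathsf H_\nu$ be the Hamiltonian field of $\xi_1-\lambda_\nu$. The map
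$$\Psi_\nu(x_1,\xi_1,Y')=\exp(x_1\mathsf H_\nu)\bigl(0,\xi_1+\lambda_\nu(0,Y'),Y'\bigr)$$
is canonical. It has the form $(\xi_1,Y)\mapsto(\xi_1+\lambda_\nu(\Phi_\nu(Y)),\Phi_\nu(Y))$, where $\Phi_\nu$ is a diffeomorphism.

Replacing $\lambda_\nu$ by $t\lambda_\nu$ joins $\Psi_\nu$ to the identity by a Hamiltonian isotopy. Cut its Hamiltonian off far away, without changing $\Psi_\nu$ on the preimage of $B(0,3)$, and let $U_\nu$ be the corresponding unitary propagator. For $b$ bounded in $S(\langle X\rangle^2)$, Egorov's theorem says that $U_\nu^*b^wU_\nu-(b\circ\Psi_\nu)^w$ has norm $O(\hbar)$ and trace norm $O(\hbar^{1-d})$. Indeed, the error symbol in Duhamel's formula is $O(\hbar)$ in the Schwartz class.

In particular $P_\nu:=U_\nu\hbar D_1U_\nu^*=p_\nu^w+O(\hbar)$, where $p_\nu=\xi_1-\lambda_\nu(Y)$ on $B(0,3)$.

*Step 4: partition into boxes.* Let $\rho_0\asymp\hbar h^{-\delta}$ be dyadic with $\rho_0\ge\hbar h^{-\delta}$. Take a dyadic partition $1=\sum_{\rho_0\le\rho\le1}\phi_\rho$ on $\mathbb R$. On $\operatorname{supp}\phi_\rho$ we require $|t|\le2\rho$ if $\rho<1$, and $|t|\ge\rho/2$ if $\rho>\rho_0$. Let $\chi_0\in C_0^\infty(B(0,2))$ equal $1$ near $\operatorname{supp}\chi$.

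In this step $\equiv$ denotes equality up to trace norm $\lesssim\hbar^{1-d}$. We have
$$\chi^w\equiv\chi^w(\chi_0^w)^J=\chi^w\sum_{\rho_1,\dots,\rho_J}\ \prod_{\nu=1}^J\phi_{\rho_\nu}(P_\nu)\chi_0^w .$$
There are $O(|\log h|^J)\lesssim1$ terms. Fix one, let $\rho=\rho_\iota$ be its least index, and conjugate everything by $U_\iota$. We omit $\circ\,\Psi_\iota$ from the notation for symbols.

The $\iota$-th factor is $\equiv(\phi_\rho(\xi_1)\chi_0)^w$. If $\rho=\rho_0$, this term and its classical counterpart are $\lesssim h^{-\delta}\hbar^{1-d}$, and we discard them. Otherwise split $\phi_\rho(\xi_1)\chi_0$ into $O(1)$ pieces supported in boxes $\mathcal B$.

On $2\mathcal B$ we have $p_\nu=\xi_1+g_\nu(Y)$, and $|\nabla g_\nu|\le C(h+|g_\nu|)$ by (1.1). Hence
$$\operatorname{osc}_{2\mathcal B}p_\nu\le C\epsilon_2\bigl(\rho+\inf_{2\mathcal B}|p_\nu|\bigr).\tag{1.8}$$
So Lemma 1.3 applies to $P_\nu$ with $L=1$ and $s=\rho_\nu\ge\rho$. (For $\rho_\nu=1$ apply it to $1-\phi_1$.) Using this lemma, (1.2) and their adjoints, we absorb the other factors one at a time.

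The product thus becomes $\equiv$ a sum of operators $c^w$, where $c$ is the corresponding piece of $\prod_\nu\phi_{\rho_\nu}(p_\nu)\chi_0$. All factors are bounded, so $c\in\mathcal S$ with an exponent independent of $J$. If $c\ne0$, then $\mathcal B$ contains a point where $|p_\nu|\ge\rho/2$ for all $\nu$. For small $\epsilon_2$, (1.8) then shows that $2\mathcal B$ misses $Z$. Therefore (1.6) holds on $2\mathcal B$.

*Step 5: the spectral factors.* Put $s_j=\inf_{2\mathcal B}\sigma_j$. If some $s_j\le8h$, then $\int_{\mathcal B}h(h+\sigma_j)^{-1}dX\gtrsim\rho$, and (1.2) lets us discard the box. Assume that $s_j>8h$ for all $j$.

The operator $A_j$ has the form required in Lemma 1.3, with $L=r|\nabla a_j(X_0)|+r^2$ (the gradient is taken in the original coordinates). In those coordinates the box contains a ball of radius $\asymp\rho r$.

- Under (0.7), this and (1.6) give $\rho L\le C\rho r\lesssim s_j$.
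- For scalar $a_j$, the oscillation on that ball gives $\rho r|\nabla a_j(X_0)|\lesssim s_j+\rho r^2$.

In both cases Lemma 1.3 applies for $s_j/8\le s\le C$, with
$$\mathcal R\lesssim\hbar^{1-d}+\rho\hbar^{-d}h/s_j .$$
By (1.6) this is within the bound (1.7).

On a bounded interval containing the spectra, decompose $f_j$ into a bounded function $f^<$ supported in $\{|\tau|\le s_j/4\}$ and $O(|\log h|)$ smooth dyadic pieces. Lemma 1.3 handles the dyadic pieces. For $f^<$ write $f^<(A_j)=f^<(A_j)\phi(A_j/s_j)$, where $\phi\in C_0^\infty(-1,1)$ equals $1$ on $[-\frac14,\frac14]$, and note that $\phi(a_j/s_j)c=0$.

Hence $f_j(A_j)c^w=(f_j(a_j)c)^w$ up to trace norm (1.7). The new symbol lies in $\mathcal S$ and is supported in $\mathcal B$. We can therefore multiply from the left successively by $\chi^w,f_m(A_m),b_m^w,\dots,b_1^w$, using (1.2) for $\chi$ and $b_j$.

Finally, $\operatorname{Tr}c^w=(2\pi\hbar)^{-d}\int\operatorname{tr}c\,dX$ and $\Psi_\iota$ preserves volume. The resulting integrals, together with the discarded ones, add up to the classical term. ∎

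### 1.4 One projector

We recall the sharp local Weyl law ([Ivr1, Ch. 4]; see also [Ivr4, §2.1], [DS, Ch. 12] and [ADF, §2.1]).

Let $\theta^T$ be the convolution of $\theta$ with the inverse $h$-Fourier transform of a cut-off equal to $1$ near $0$ and supported in a small interval $[-T,T]$. Let $q=\bar q$ and $b$ be smooth and supported in a fixed compact set near which $a$ is microhyperbolic. Then, for some $l$,
$$\operatorname{Tr}q^w|\theta-\theta^T|(A)q^w=O(h^{1-d}),$$
$$(2\pi h)^d\operatorname{Tr}\theta^T(A)b^w=\int\operatorname{tr}\theta(a)b\,dX+h\varkappa_1(b)+O(h^2\|b\|_{C^l}),$$
where $\varkappa_1$ is a distribution independent of $h$. These statements are local, and uniform over bounded, uniformly microhyperbolic families of symbols. For scalar $a$ one has $\varkappa_1(b)=-\int_{a=0}\operatorname{tr}(a_1b)\,|\nabla a|^{-1}dS$. If moreover $a$ does not vanish near the supports, the first trace is negligible.

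Put $\|b\|_h=\sup|b|+h^{1/2}\|b\|_{C^l}$ with $l$ large, so that $\|b^w\|\le C\|b\|_h$. Taking $q=1$ near $\operatorname{supp}b$ gives case (M) of the next proposition.

**Proposition 1.5.** *Assume (M) or (S$_\beta$), and let $b$ be supported in a fixed compact subset of $K^\circ\times\mathbb R^d$. Then*
$$(2\pi h)^d\operatorname{Tr}Eb^w=\int\operatorname{tr}\theta(a)b\,dX+h\varkappa_1(b)+O(h^\beta\|b\|_h),\tag{1.9}$$
*where under (S$_\beta$) we take $\varkappa_1=0$.*

*Proof under (S$_\beta$).* We use Ivrii's rescaling. The function $\gamma=(h+|a|+|\nabla a|^2)^{1/2}$ is slowly varying. Take a partition of unity on balls $B$ of radius $\epsilon\gamma$ such that the balls $4B$ have bounded overlap. Rescale each ball by $\gamma$ and divide $A$ by $\gamma^2$. The Planck constant becomes $\hbar=h/\gamma^2$, and the localized symbol has $\|\cdot\|_\hbar$-norm $O(\|b\|_h)$.

Suppose that $\gamma^2\le Ch$, or that $|a|\ge\epsilon^3\gamma^2$ on $2B$. Then the ball contributes $O(\gamma^{2d}\hbar^2\|b\|_h)$ to the error.

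On any other ball $|\nabla a|\asymp\gamma$, and $a$ vanishes somewhere in $3B$. Its contribution is $O(\gamma^{2d}\hbar\|b\|_h)$, and $\gamma^{2d}\hbar\le C\operatorname{mes}(4B\cap\{|a|\le h\})$.

The total is at most $C\|b\|_h\int h^2(h+|a|)^{-2}dX$, with the integral over a compact subset of $K\times\mathbb R^d$. This is $O(h^\beta\|b\|_h)$. ∎

### 1.5 Kernels near the diagonal

Let $\mathcal D_\eta$ be the set of $X$ for which some $N\times N$ matrix $W$ of unit Hilbert–Schmidt norm satisfies
$$\|a(X)W\|_2\le\eta,\qquad|\operatorname{tr}W^*\nabla_\xi a(X)W|\le\eta .$$
We restrict $x$ to a fixed compact subset of $K^\circ$. The set $\mathcal D_\eta$ is where microhyperbolicity in a $\xi$-direction nearly fails.

**Lemma 1.6.** *Assume (F) and either (M) or (S$_\beta$). If $\eta\le\varepsilon^{n+1}$, then for every $\delta>0$ the set $\mathcal D_\eta$ is covered by $C_\delta\varepsilon^{2\beta-2d-\delta}$ balls of radius $\varepsilon$.*

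*Proof.* We may take $\eta=\varepsilon^{n+1}$ with $\varepsilon$ small. Consider first the points where also $|\operatorname{tr}W^*\nabla_xaW|\le\varepsilon$. Under (M) there are none, by compactness. Under (S$_\beta$) we have $|a|\le C\varepsilon^2$ on the $\varepsilon$-ball around such a point, so $C\varepsilon^{2\beta-2d}$ balls cover them.

At the other points $\pm\operatorname{tr}W^*\partial_{x_i}aW\ge\varepsilon/d$ for some $i$ and some sign, which we fix. Divide the region into $O(\varepsilon^{-\delta})$ equal cubes. On each, replace $a$ by a Taylor polynomial of bounded degree with $C^1$-error $o(\eta)$. Relaxing the inequalities by a factor $2$, we enclose our points in a tame set $\mathcal D'$. Let $\mathcal C$ be its projection to $x$-space.

On the intersection of $\mathcal C$ with a line parallel to the $x_i$-axis, choose $\xi(t)$ and $W(t)$ tamely, where $t=x_i$. They are $C^1$ on boundedly many intervals and have bounded variation. Moreover
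$$\frac d{dt}\operatorname{tr}W^*aW=\operatorname{tr}W^*\partial_{x_i}aW+O\bigl(\eta(|\dot\xi|+\|\dot W\|)\bigr),\qquad \operatorname{tr}W^*aW=O(\eta).$$
Integrating, we see that each interval has length $O(\varepsilon')$, where $\varepsilon'=\eta/\varepsilon=\varepsilon^n$. By Lemma 1.1, $\mathcal C$ is covered by $C(\varepsilon')^{1-d}$ balls of radius $\varepsilon'$. By the second bound in (0.6), $\mathcal D'$ is then covered by $C(\varepsilon')^{1+1/n-2d}$ such balls.

So $\mathcal D'$ has volume $O(\varepsilon^2)$, and its projections to hyperplanes have measure $O(\varepsilon)$. A second use of Lemma 1.1 covers it by $C\varepsilon^{2-2d}$ balls of radius $\varepsilon$. ∎

The next lemma adapts the complex translation method of [DS, Ch. 12] to kernels.

**Lemma 1.7.** *Let $\eta\asymp h^{\delta'}$ with $0<\delta'<1/100$, let $s=h\eta^{-5}$, and let $s\le\mu\le\eta^{24}$. Let $f$ be supported in $[-\mu,\mu]$, with $|f^{(l)}|\le C_ls^{-l}$ for all $l$ and $\int\tau^lf\,d\tau=0$ for $l<M_0$. Let $\chi$ be a bump on $B(X,\eta^3)$, where $X\notin\mathcal D_\eta$.*

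*Then the kernel of $f(A)\chi^w$ is $O(h^{-d}\mu^{M_0/2})$ for $|x-y|\le h\eta^{-2}$. The same holds for $f(a(\bar x,hD))\chi(\bar x,hD)$, uniformly in $\bar x$.*

*Proof.* Every matrix $\varrho\ge0$ of trace one satisfies $|\operatorname{tr}\varrho\nabla_\xi a|+\eta^{-1}\operatorname{tr}\varrho a^2\ge\eta$ at $X$. The minimax theorem gives $\ell\in\mathbb R^d$, $|\ell|\le1$, with $\ell\cdot\nabla_\xi a+\eta^{-1}a^2\ge\eta$ at $X$. This persists on $B(X,4\eta^3)$ with $\eta/2$ on the right.

Let $\tilde\chi$ be a real bump on that ball, equal to $1$ on $B(X,3\eta^3)$. Put $A'=(\ell\cdot\nabla_\xi a_h)^w$ and $\Gamma=C_1(1-\tilde\chi^w)^2$. For large $C_1$, Gårding's inequality yields
$$A'+\Gamma+\eta^{-1}A^2\ge\eta/4 .\tag{1.10}$$

An entry of the kernel is $\langle f(A)u,v\rangle$ with $u=\chi^w\delta_y$ and $v=\zeta(A)\delta_x$. Here $\zeta\in C_0^\infty(-1,1)$ equals $1$ near $0$, and the delta functions carry basis vectors of $\mathbb C^N$. Both $u$ and $v$ have norm $O(h^{-d/2})$.

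Put $t=\eta^{10}$ and $P=A-it\Gamma$, and let $\operatorname{Im}z\ge h\eta^{-4}$. Commute $(A-z)^{-1}$ repeatedly with nested scalar cut-offs between $\chi$ and $\tilde\chi$. Each step gains $Ch\eta^{-3}/\operatorname{Im}z\le C\eta$, so $\Gamma(A-z)^{-1}u$ is negligible. Hence $(A-z)^{-1}u=(P-z)^{-1}u$ up to a negligible term.

With further negligible errors, truncate the kernel of $P$ to distance $h/t$ from the diagonal, and truncate $u,v$ to $B(y,h/t)$. Let $\mathcal X$ be multiplication by $\ell\cdot(\,\cdot-y)/h$. Taylor's formula and Schur's test give
$$P_t:=e^{-t\mathcal X}Pe^{t\mathcal X}=A-it(A'+\Gamma)+O(t^2\eta^{-3}).$$

Let $|\operatorname{Re}z|\le\eta^{12}$ and $\operatorname{Im}z\ge-\eta^{12}$. Suppose that $\|(P_t-z)u'\|\le\eta^{12}$ for a unit vector $u'$. Then $\|Au'\|\le\|(A-z)u'\|+|\operatorname{Re}z|\le Ct$, and (1.10) gives
$$\eta^{12}\ge-\operatorname{Im}\langle(P_t-z)u',u'\rangle\ge\tfrac14\eta^{11}-\eta^{12}-C\eta^{17},$$
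which is impossible. The same argument applies to the adjoint. Thus $\|(P_t-z)^{-1}\|\le\eta^{-12}$ in this half-strip.

Consequently $F_+(z)=\langle(P_t-z)^{-1}e^{-t\mathcal X}u,e^{t\mathcal X}v\rangle$ is holomorphic and $O(h^{-d}\eta^{-12})$ there. It equals $\langle(P-z)^{-1}u,v\rangle$ for large $\operatorname{Im}z$ by the Neumann series, and for $\operatorname{Im}z\ge h\eta^{-4}$ by analytic continuation. Changing the sign of $t$ gives the corresponding function $F_-$ for the lower half-plane.

Apply the Helffer–Sjöstrand formula with an extension of $f$ at scale $s$. The strip $|\operatorname{Im}z|\le h\eta^{-4}=\eta s$ contributes negligibly. By Stokes' formula,
$$\langle f(A)u,v\rangle=\frac1{2\pi i}\int f(\tau)\bigl(F_+(\tau)-F_-(\tau)\bigr)d\tau+O(h^\infty).$$
The moment conditions and Cauchy's estimates bound this by $Ch^{-d}(\mu\eta^{-12})^{M_0+1}\le Ch^{-d}\mu^{M_0/2}$.

For the last assertion, freeze $x=\bar x$ in all the symbols and repeat the argument. ∎

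## 2 Calculations

Until Subsection 2.4 we assume (F) and either (M) or (S$_\beta$). The letter $c$ denotes small positive constants.

### 2.1 Reduction to traces

Cut $\Omega$ off in $\mathbf x$, expand it in a Fourier integral in $\mathbf x$, and absorb the exponentials into the $\psi_j$. All estimates below use finitely many seminorms of $\Omega$ and $\psi_j$. We may therefore assume that $\Omega$ depends only on $\mathbf z$.

A homogeneous partition of unity splits $\Omega$ into pieces, each supported where $|z^i|\asymp|\mathbf z|$ for some $i$. In the free variables $z^j$, $j\ne i$, such a piece satisfies $|\partial^\alpha\Omega|\le C\prod_{j\ne i}|z^j|^{-\kappa-|\alpha^j|}$. Dyadic decomposition in each variable gives, in the dual variables $k_j-k_i$,
$$|\partial^\alpha w|\le C\prod_{j\ne i}|k_j-k_i|^{\kappa-d-|\alpha^j|}.\tag{2.1}$$

For an operator $P$ put $P^{(k)}=e^{ik\cdot x/h}Pe^{-ik\cdot x/h}$; this shifts its symbol by $k$ in $\xi$. For bounded functions $f_j$ supported in $(-\infty,1/2]$ define
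$$T(\mathbf k)=(2\pi h)^d\operatorname{Tr}\prod_j\psi_jf_j(A)^{(k_j)},\qquad T^{\rm W}(\mathbf k)=\int\operatorname{tr}\prod_j\psi_jf_j(a(x,\xi-k_j))\,dX .$$
By homogeneity, $I_m=(2\pi h)^{-d}h^{-(m-1)\kappa}\int wT\,d\mathbf k$ when all $f_j=\theta$.

Each $f_j(A)$ is unchanged on multiplication by a fixed smooth function of $A$ microlocalized to bounded $\xi$. Hence for large $|\mathbf k|$ we have $T=O(h^\infty|\mathbf k|^{-\infty})$ and $T^{\rm W}=0$. So we may cut $w$ off smoothly to a compact set. By (2.1),
$$w\in L^p\ \text{ for some }p>1,\qquad\|w(\cdot+\mathbf k)-w\|_{L^1}\le C|\mathbf k|^c .\tag{2.2}$$
Hölder's inequality and (0.6) give, for $i\ne j$, $x\in K$, all $\xi$ and small $t$,
$$\int|w(\mathbf k)|\,\mathbf 1\{\sigma(x,\xi+k_j-k_i)\le t\}\,d\mathbf k\le Ct^c .\tag{2.3}$$

Define the multilinear form
$$\Delta(f_1,\dots,f_m)=\int w\,(T-T^{\rm W})\,d\mathbf k .$$
We must show that $\Delta(\theta,\dots,\theta)=O(h^\beta)$. A common shift of all $k_j$ changes neither $T$ nor $T^{\rm W}$. We may thus rotate the factors cyclically and keep $k_m=0$, (2.2) and (2.3).

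Fix $\delta_0>0$ so small that $h^{1/2}\mu^{-C}\le\mu$ for $h^{\delta_0}\le\mu\le1$. Here $C$ stands for the finitely many exponents that arise below from the symbol calculus at scale $\mu$. Then fix $M_0\ge4/\delta_0$ and a real $\phi\in C_0^\infty(-1,1)$ with $\int\phi=1$ and vanishing moments of orders $1,\dots,M_0$. Put
$$\theta_\mu=\theta*\mu^{-1}\phi(\cdot/\mu),\qquad g_\mu=\theta_{\mu/2}-\theta_\mu,\qquad G_\mu=\theta-\theta_{\mu/2}.$$
Thus $\theta=\theta_\mu+g_\mu+G_\mu$. We call $g_\mu$ and $G_\mu$ *narrow*. They are supported in $[-\mu,\mu]$, and their moments of order less than $M_0$ vanish. A *word* is a sequence $(f_1,\dots,f_m)$ of these three functions.

### 2.2 Two narrow factors

**Proposition 2.1.** *If a word has at least two narrow factors and $\mu\asymp h^{\delta_0}$, then $|\Delta|\le Ch^\beta\mu^c$.*

*Proof.* Rotate so that $f_m$ is narrow, and let $f_i$, $i<m$, be the first narrow factor. Put $\eta=\mu^{c_1}$ and $\varepsilon=\eta^{c_2}$, where $c_1\le1/24$ and $c_2\le1/(n+1)$ are fixed below. The exponent $\delta$ is chosen last.

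Cover $\operatorname{supp}\psi_1\times\{|\xi|\le C\}$ by balls $Q$ of radius $\varepsilon$ with bounded overlap. Insert a corresponding partition of unity $\sum\chi_Q^w$ after $f_m(A)$. Up to a negligible error, $T=\sum T_Q$ and $T^{\rm W}=\sum T_Q^{\rm W}$. With $\sigma_j=\sigma(x,\xi-k_j)$, Theorem 1.4 gives, uniformly in $\mathbf k$,
$$|T_Q-T_Q^{\rm W}|\le Ch^{-\delta}\int_{2Q}\Bigl(\frac h{\varepsilon^2}+\sum_j\frac h{h+\sigma_j}\Bigr)dX .\tag{2.4}$$
By (0.6), the integral of $h/(h+\sigma_j)$ over the union of all $2Q$ is $O(h^\beta|\log h|)$.

*Balls for which $2Q$ meets $\mathcal D_\eta$.* A narrow factor is unchanged on multiplication by $\zeta(A/\mu)$, where now $\zeta\in C_0^\infty(-2,2)$ equals $1$ on $[-1,1]$. This operator and the factors preceding $f_i(A)^{(k_i)}$ are pseudodifferential, and $\mu\le\varepsilon$. So $T_Q$ is negligible and $T_Q^{\rm W}=0$ unless
$$\sigma_i\le C\varepsilon\quad\text{and}\quad\sigma_m\le C\varepsilon\qquad\text{on }2Q.$$

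Integrate (2.4) against $|w|$ under these restrictions and sum over $Q$. By Lemma 1.6 and (2.3), the first term contributes at most
$$Ch^{1-2\delta}\varepsilon^{2\beta-2}\varepsilon^c\le Ch^{\beta-2\delta}\varepsilon^c .$$
In the term with $\sigma_j$, fix $(x,\xi-k_j)$ and integrate first in $\mathbf k$. One of $i,m$ differs from $j$, so (2.3) again gains $\varepsilon^c$. These balls therefore contribute $O(h^{\beta-2\delta}\varepsilon^c)$.

*The remaining balls.* Let $w'$ be the convolution of $w$ with a mollifier of scale $\eta$ whose Fourier transform has compact support. By (2.2) and (2.4), replacing $w$ by $w'$ costs $O(h^{\beta-2\delta}\eta^c\varepsilon^{-2})$. For small $c_2$ this is $O(h^{\beta-2\delta}\varepsilon)$.

The function $\int w'e^{i\sum k_j\cdot z^j/h}d\mathbf k$ is bounded and supported in $\{|\mathbf z|\le Ch/\eta\}$. Let $\mathcal K_j$ be the kernel of $f_j(A)$ for $j<m$, and let $\mathcal K_m$ be that of $\psi_mf_m(A)\chi_Q^w$. Then
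$$\Bigl|\int w'T_Q\,d\mathbf k\Bigr|\le C\eta^{-(m-1)d}\Bigl(\prod_{j<m}h^d\sup_{K\times K}|\mathcal K_j|\Bigr)\sup_{|z|\le Ch/\eta}h^d\int|\mathcal K_m(y+z,y)|\,dy .\tag{2.5}$$

Each factor of the product is $O(1)$. The $i$-th is $O(\mu^{1/n})$. Indeed, by Cauchy–Schwarz it is controlled by the diagonal of the kernel of $\zeta^2(A/\mu)$, to which the symbol calculus and (0.6) apply.

For the last factor in (2.5), put $s=h\eta^{-5}$. If $f_m=G_\mu$, write it as $(\theta-\theta_s)+(\theta_s-\theta_{\mu/2})$. Lemma 1.7 applies to $\theta_s-\theta_{\mu/2}$ and to $g_\mu$, once $\chi_Q$ is split into bumps of radius $\eta^3$. These functions contribute $O(\eta^{-6d}h^2)$.

The integral of a kernel's modulus along a shifted diagonal is bounded by a constant times the trace norm. Hence $\theta-\theta_s$ contributes at most
$$Ch^d\|\psi_m\zeta(A/s)\|_2\,\|\zeta(A/s)\chi_Q^w\|_2\le C(s^\beta+h^{\beta-2\delta})\le Ch^\beta\eta^{-5}.$$
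Here we applied Theorem 1.4 and (0.6) to $\operatorname{Tr}q^w\zeta^2(A/s)q^w$ with a fixed larger cut-off $q$.

The integral $\int w'T_Q^{\rm W}d\mathbf k$ is given by the same formula with frozen kernels. It obeys the same bounds, by (0.6) and the last assertion of Lemma 1.7.

Summing over $Q$, these terms total $O(\eta^{-C_2}\mu^{1/n}h^\beta)$, where $C_2$ depends only on $d$ and $m$. Choose $c_1\le1/(2nC_2)$, and then $\delta$ small enough. ∎

### 2.3 General case

For smaller $h$ we isolate a term linear in $h$. Its coefficient does not depend on $h$, so Proposition 2.1 can be used to estimate it.

**Proposition 2.2.** *Let a word have at least two narrow factors, at most one of which is $G_\mu$. Then $|\Delta|\le Ch^\beta\mu^c$ for all small $\mu$ and all $h\le h_\mu:=\mu^{1/\delta_0}$.*

*Proof.* We first show that
$$\Delta=h\,\Delta_1(\mu)+O(h^\beta\mu^c),\tag{2.6}$$
with $\Delta_1(\mu)$ independent of $h$. If $G_\mu$ does not occur, the symbol calculus gives this with error $O(h^2\mu^{-C})$.

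Otherwise rotate $G_\mu$ to the last place. Then
$$\int wT\,d\mathbf k=(2\pi h)^d\operatorname{Tr}b^w\bigl(E-\theta_{\mu/2}(A)\bigr),\qquad b^w=\int w\,\Bigl(\prod_{j<m}\psi_jf_j(A)^{(k_j)}\Bigr)\psi_m\,d\mathbf k .$$
In the Schwartz class $b=b_0+hb_1+O(h^2\mu^{-C})$. The symbols $b_0,b_1$ are independent of $h$, have fixed compact support, and have $C^l$-norms $O(\mu^{-C})$.

One of the factors is $g_\mu$, so (2.3) gives $\sup|b_0|\le C\mu^c$. By the choice of $\delta_0$, also $\|b_0\|_h\le C\mu^c$. Now (2.6) follows from Proposition 1.5, applied to $b_0$ and $b_1$, and from the symbol calculus for the term with $\theta_{\mu/2}(A)$.

At $h=h_\mu$, (2.6) and Proposition 2.1 give $|\Delta_1(\mu)|\le Ch_\mu^{\beta-1}\mu^c$. Since $\beta\le1$, we get $h|\Delta_1(\mu)|\le Ch^\beta\mu^c$ for all $h\le h_\mu$. ∎

**Theorem 2.3.** *Assume (0.1), (0.3) and (F), and let $m\ge2$ and $0<\kappa<d$.*

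*(i) Under (M), $\ I_m=\mathcal I_m+O(h^{1-d-(m-1)\kappa})$.*

*(ii) Under (S$_\beta$), $\ I_m=\mathcal I_m+O(h^{\beta-d-(m-1)\kappa})$.*

*Proof.* Put
$$\Lambda_\mu=\Delta(\theta_\mu,\dots,\theta_\mu)+\sum_{j=1}^m\Delta(\theta_\mu,\dots,\theta-\theta_\mu,\dots,\theta_\mu),$$
with $\theta-\theta_\mu$ in the $j$-th place. Then $\Lambda_\mu$ is the sum of $\Delta$ over words with at most one narrow factor, and $\Lambda_{\mu/2}$ is the sum over words with at most one $G_\mu$. Proposition 2.2 therefore gives
$$|\Lambda_{\mu/2}-\Lambda_\mu|\le Ch^\beta\mu^c\qquad\text{for }h^{\delta_0}\le\mu\le\mu_0,\tag{2.7}$$
where $\mu_0$ is a small constant. For $\mu\asymp h^{\delta_0}$, Proposition 2.1 gives
$$|\Delta(\theta,\dots,\theta)-\Lambda_\mu|\le Ch^\beta\mu^c .\tag{2.8}$$
Finally $\Lambda_{\mu_0}=O(h^\beta)$, by the calculation leading to (2.6) with $\mu=\mu_0$ fixed. Summing (2.7) over dyadic $\mu$ completes the proof. ∎

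Part (ii) covers Schrödinger operators in dimension $d\ge2$ with $\beta=1$ and no non-degeneracy condition. For $N=1$, condition (F) alone gives $\beta=1/n$.

**Corollary 2.4.** *In Theorem 2.3 let $\beta=1$. Suppose that the two-term local Weyl law holds, that is,*
$$h^{-1}\Bigl((2\pi h)^d\operatorname{Tr}Eb^w-\int\operatorname{tr}\theta(a)b\,dX\Bigr)$$
*has a limit as $h\to0$ for each $b\in C_0^\infty(K^\circ\times\mathbb R^d)$. Then $I_m=\mathcal I_m+(C_*+o(1))h^{1-d-(m-1)\kappa}$ for some constant $C_*$.*

*Proof.* For fixed $\mu$, the calculation leading to (2.6) shows that $h^{-1}\Lambda_\mu$ has a limit. By (2.7) and (2.8), it differs from $h^{-1}\Delta(\theta,\dots,\theta)$ by $O(\mu^c)$, uniformly in $h\le h_\mu$. ∎

### 2.4 Sharpness

Let $N=1$, $m=2$, $\Omega=|x-y|^{-\kappa}$, and let $\psi_1=\psi_2=\psi\not\equiv0$ be real. Then $w=c|k|^{\kappa-d}>0$.

**Proposition 2.5.** *Assume (0.1), let $0<\beta\le1$, and let $\min_\xi a(x,\xi)<0$ on $\operatorname{supp}\psi$. If (0.5) holds for $A-\tau h$ for every fixed $\tau\in\mathbb R$, then*
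$$\operatorname{mes}\{X: x\in K',\ |a|\le t\}=O(t^\beta)$$
*for every compact set $K'\subset\{\psi\ne0\}$.*

*Proof.* Let $\tau>0$ and $\Pi=\mathbf 1_{[-\tau h,\tau h)}(A)$. Choose $f\in C_0^\infty(-\infty,0)$ with $0\le f\le1$ and $f(a(x,\cdot))\not\equiv0$ for all $x\in\operatorname{supp}\psi$.

The bilinear form defining $I_2$ is nonnegative on pairs of nonnegative operators. Hence
$$I_2(A-\tau h)-I_2(A+\tau h)\ge h^{-\kappa}\operatorname{Tr}(V\psi\Pi\psi),\qquad V=\int_{|k|\le C}w\,f(A)^{(k)}dk .$$
For large $C$, the principal symbol of $V$ is positive on the compact set where $\psi\Pi\psi$ is microlocalized. The two Weyl expressions coincide, so Gårding's inequality gives $\operatorname{Tr}\psi\Pi\psi\le C_\tau h^{\beta-d}$.

Cover $F=\{x\in K',\ |a|\le h\}$ by balls $B$ of radius $\epsilon\gamma$ centred in $F$, as in Proposition 1.5. Then $\operatorname{mes}(F\cap B)\le Ch^d\hbar^{1-d}$. Let $\chi_B$ be a real bump on $2B$ equal to $1$ on $B$. We claim that $\|\Pi\chi_B^w\|_2^2\ge c\hbar^{1-d}$ for large $\tau$.

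- For $\hbar\le\hbar_0$, apply the rescaled Weyl law at the levels $\pm\tau_1\hbar$. It gives the lower bound $(c\tau_1-C)\hbar^{1-d}$. Fix $\tau_1$ large, then $\hbar_0$ small, and take $\tau\ge\tau_1$.
- For $\hbar>\hbar_0$ we have $\|A\chi_B^w\|_2\le Ch\|\chi_B^w\|_2$. Chebyshev's inequality proves the claim after increasing $\tau$.

The operator $\sum(\chi_B^w)^2$ is uniformly bounded: apply the Calderón–Vaillancourt theorem to $\sum\pm\chi_B$ and average over signs. For small $\epsilon$ it is localized in a compact subset of $\{\psi\ne0\}$, up to a negligible term. Summing over $B$ gives
$$\operatorname{mes}F\le Ch^d\operatorname{Tr}\psi\Pi\psi+O(h^\infty)\le Ch^\beta.\qquad∎$$

**Example 2.6.** Let $p(\xi)=(|\xi|^2-1)(|\xi|^2-4)^4$, which satisfies (F) with $n=4$. For an operator $p_h(hD)$ with principal symbol $p$, put $F_h=\{p_h<0\}$. Then
$$I_2=c\,h^{-d-\kappa}\int|\hat\psi(q)|^2J_h(hq)\,dq,\qquad J_h(k)=\iint_{F_h\times F_h}|\xi-\tilde\xi-k|^{\kappa-d}d\xi\,d\tilde\xi ,$$
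and $\mathcal I_2$ is obtained by replacing $J_h(hq)$ with $J_0(0)$.

Suppose that $F_h$ contains $\{|\xi|\le1-Ch\}$ and a set of measure $v_h\gg h$ near $\{|\xi|=2\}$. Then $J_h(k)\ge J_0(0)+cv_h-C(h+|k|)$ for $|k|\le1$, and so
$$I_2-\mathcal I_2\ge c\,v_hh^{-d-\kappa}.$$

(i) For $A=p(hD)-h$ we have $v_h\asymp h^{1/4}$. Thus the exponent $\beta=1/n$ is attained.

(ii) The sharp estimate can also fail with no lower order terms. Let $A$ be the Weyl quantization of $p(\xi_1-12x_1^2,\xi')$. This differential operator satisfies (F), and its symbol is elliptic and positive for large $\xi$ over every bounded set of $x$. The identity
$$4x_1^3-4y_1^3=12(x_1-y_1)\Bigl(\frac{x_1+y_1}2\Bigr)^2+(x_1-y_1)^3$$
shows that
$$e^{-4ix_1^3/h}Ae^{4ix_1^3/h}=p_h(hD),\qquad p_h=\exp(-h^2\partial_{\xi_1}^3)\,p .$$
The conjugation does not change $|e(x,y)|$. Where $|\xi|^2-4=h^{2/3}u$ with $u$ bounded,
$$p_h=3h^{8/3}\bigl(u^4-192\,\xi_1^3u+o(1)\bigr).$$
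Hence $v_h\ge ch^{2/3}$, and $I_2-\mathcal I_2\ge ch^{2/3-d-\kappa}$ for all $d\ge1$ and $0<\kappa<d$.

In both cases the extra states near the degenerate sphere interact with the whole ball $\{|\xi|<1\}$, and this interaction carries no small factor.
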